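\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{para}[theorem]{}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\bG}{\mathbf G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\Zp}{\mathbb Z_{(p)}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}

\title{\bf GROUPS OF PRIME EXPONENT OF LIE TYPE\\
AND THE CLASS OF FINITE GROUPS\\ OF EXPONENT FIVE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives two related constructions of locally finite groups of prime exponent.

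First, with a simple Lie algebra of rank $r$ and Coxeter number $h$, and a prime $p>h+1$, I associate an insoluble, locally finite group of exponent $p$. In this group the normal closure of every element is nilpotent, and the largest class that occurs is exactly $r(p-h-1)$. The exponent is computed for all types at once, by reducing Weyl's integration formula modulo $p$.

Second, I extend the construction of type $A_1$ by an odd derivation. This produces finite $m$-generator groups of exponent $5$ and class at least $4m-4$. The largest possible class was known to lie between $2m-1$ and $6m$, so the gap between the two slopes is halved. It is not closed.
\footnote{2020 MSC: Primary 20F50, 20D15; Secondary 20F45, 17B50.}
\end{abstract}

\tableofcontents

\section{Introduction}

By Kostrikin's theorem (see \cite{Ko}), for every prime $p$ there is a largest finite $m$-generator group $R(m,p)$ of exponent $p$. Let $c(m,p)$ be its nilpotency class. How does $c(m,p)$ grow with $m$?

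For $p=2,3$ the class is bounded, so the first case of interest is $p=5$. Higman \cite{Hi} proved that $c(m,5)$ grows at most linearly, and Havas, Newman and Vaughan-Lee \cite{HNV} obtained $c(m,5)\le 6m$. Machine computations give $c(2,5)=12$ and $c(3,5)=17$ (see \cite{HWW,HNV}).

Lower bounds come from insoluble locally finite groups. Bachmuth, Mochizuki and Walkup \cite{BMW} found one of exponent $5$, and Razmyslov \cite{Ra1} found one of exponent $p$ for every $p\ge5$. These examples give $c(m,p)\ge 2m-1$; see the survey \cite{VZ}. For $p=5$ and large $m$, this is the best lower bound that I know of in the literature.

The main result of this paper, Theorem~\ref{main}, is the bound
\[
 c(m,5)\;\ge\;4m-4\qquad(m\ge2).
\]
It does not determine the growth of $c(m,5)$. The slope now lies between $4$ and $6$, and the groups used here cannot give more than $4$ (see \S\ref{limit}).

The proof rests on a construction which applies to every simple Lie algebra $\fg$ and every prime $p>h+1$. I take the group of equivariant formal maps from $\fg^n$ to the adjoint group, and I identify two maps when no invariant tensor distinguishes their derivatives. On a maximal torus the $p$-th power map is the Frobenius map. A Gaussian integration formula shows that this alone forces the quotient group to have exponent $p$ (Theorem~\ref{lietype}). For $\fg=\mathfrak{sl}_2$ this recovers Razmyslov's theorem that insoluble $(p-2)$-Engel groups of exponent $p$ exist. To my knowledge, the groups of exceptional type have not appeared before.

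Several ingredients are due to others. Factoring out the radical of a trace pairing in order to obtain Engel identities is Razmyslov's method of trace identities \cite{Ra2}, and the examples of type $A$ are close to his. In categorical language it is the semisimplification of \cite{GK,GM}; for Lie algebras in the resulting categories see \cite{A+}. The number $r(p-h-1)$ agrees with the top degree of a symmetric algebra in the Verlinde category, as computed in \cite{EOV}. Finally, enlarging a classical group by elements $1+\eta Y$, with $\eta$ and $Y$ odd, is Gavarini's description of the points of a supergroup \cite{Ga}. I need only its simplest instance, where $Y^2=0$.

Section~2 introduces negligible covariants and the Gaussian functional. Section~3 constructs the groups of Lie type. Section~4 treats exponent five.

\section{Preliminaries}

Throughout, $k=\mathbb F_p$ with $p\ge5$, and $\bG$ is a split simple adjoint group over $k$. It has Lie algebra $\fg$, split maximal torus $T$ with Lie algebra $\fh$, rank $r$, Weyl group $W$, Coxeter number $h$ and dual Coxeter number $h^\vee\le h$. I assume that
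\[
 p>h+1,\qquad\text{and I put}\qquad D:=r(p-h-1).
\]
Then $\dim\fg=r(h+1)$ and $|W|$ are prime to $p$, and the Killing form $K$ is nondegenerate on $\fg$ and on $\fh$. Let $\{e_a\}$ and $\{e^a\}$ be dual bases of $\fg$, so that $\sum_a\ad e_a\,\ad e^a=1$. A \emph{module} is a finite-dimensional rational $\bG$-module, and morphisms of modules are equivariant.

\subsection{Negligible covariants}

\begin{para}
{\bf Negligible morphisms.} A morphism $\varphi:U\to U'$ is \emph{negligible} if $\tr(\varphi\psi)=0$ for every morphism $\psi:U'\to U$. Negligible morphisms form a tensor ideal (see \cite{EO}): they are closed under sums, and under composition or tensor product with arbitrary morphisms. In particular, negligibility is preserved when a tensor factor is moved from source to target by duality.
\end{para}

\begin{definition}
A \emph{covariant} $f:V\to U$ is an equivariant formal power series on a module $V$ with values in a module $U$. Let $d^Nf:V^{\otimes N}\to U$ be the morphism which sends $v_1\otimes\dots\otimes v_N$ to the coefficient of $t_1\cdots t_N$ in $f(\sum t_iv_i)$. I call $f$ \emph{negligible} if $d^Nf$ is negligible for all $N\ge0$, and I write $f\equiv f'$ if $f-f'$ is negligible.

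I also allow coefficients in a finite-dimensional commutative $k$-algebra $C$ with trivial $\bG$-action. Such a covariant is negligible if it is a $C$-linear combination of negligible ones.
\end{definition}

A covariant on $\fg^n$ is negligible if and only if all of its multihomogeneous components are.

\begin{lemma}\label{calc}
The following hold, also with coefficients in $C$.

(a) If $f\equiv0$, then $\varphi(f\otimes f')\equiv0$ for every covariant $f'$ and every morphism $\varphi$.

(b) If $F\equiv0$ and $f(0)=0$, then $F\circ f\equiv0$.

(c) If $f\equiv f'$ and $f(0)=f'(0)=0$, then $F\circ f\equiv F\circ f'$ for every covariant $F$.
\end{lemma}

\begin{proof}
For $S\subseteq\{1,\dots,N\}$, let $d^Sf$ denote $d^{|S|}f$ applied to the factors indexed by $S$. Computing modulo $t_1^2,\dots,t_N^2$ gives, in any characteristic,
\[
 d^N(f\otimes f')=\sum_S d^Sf\otimes d^{S^c}f',\qquad
 d^N(F\circ f)=\sum d^jF\circ\big(d^{S_1}f\otimes\dots\otimes d^{S_j}f\big).
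\]
The second sum runs over the partitions $\{S_1,\dots,S_j\}$ of $\{1,\dots,N\}$. In cases (a) and (b), every summand has a negligible factor. For (c), replace $f$ by $f'$ one factor at a time.
\end{proof}

\subsection{The Gaussian functional}

\begin{para}
{\bf Wick's formula.} For $v\in\fg$, let $\ell_v=K(v,\cdot)$, let $\partial_v$ be the derivative along $v$, and consider the operator $A_v=\ell_v-\partial_v$ on $k[\fg]$. Define a linear functional $E_\fg$ on $k[\fg]$ by
\[
 E_\fg(\ell_{v_1}\cdots\ell_{v_N})=\sum\prod K(v_i,v_j),
\]
where the sum is over all partitions of $\{1,\dots,N\}$ into pairs $\{i,j\}$. Then $E_\fg\circ A_v=0$, and therefore
\begin{equation}\label{parts}
 E_\fg\big(A_v(F)\,F'\big)=E_\fg\big(F\,\partial_vF'\big).
\end{equation}
Define $E_\fh$ on $k[\fh]$ in the same way. Let $I\subset k[\fh]$ be the ideal generated by the $p$-th powers of linear forms. It contains every homogeneous polynomial of degree greater than $r(p-1)$.
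\end{para}

\begin{lemma}\label{frob}
The functional $E_\fh$ vanishes on $I$. It does not vanish on the one-dimensional component of degree $r(p-1)$ of $k[\fh]/I$.
\end{lemma}

\begin{proof}
The commutator of $\ell_v$ and $\partial_v$ is a scalar and $p$ is odd. Hence Jacobson's formula gives $A_v^p=\ell_v^p-\partial_v^p=\ell_v^p$, and so $E_\fh(\ell_v^pF)=0$ for all $F$. For an orthogonal basis $v_1,\dots,v_r$ of $\fh$, one has
\[
 E_\fh\Big(\prod_i\ell_{v_i}^{\,p-1}\Big)=\prod_i\,(p-2)!!\;K(v_i,v_i)^{(p-1)/2}\ne0.\qedhere
\]
\end{proof}

\begin{para}\label{chev}
{\bf Invariant polynomials.} Since $p>h$, restriction is an isomorphism $k[\fg]^{\bG}\to k[\fh]^W$, and this algebra is generated by homogeneous elements whose degrees $d_1,\dots,d_r\le h$ are the degrees of $W$ (see \cite{Ve}). I use two consequences of the inequalities $d_i<p$.

First, the generators can be polarized. So every homogeneous invariant of degree $N$ has the form $x\mapsto K(c,x^{\otimes N})$ for some invariant tensor $c\in\fg^{\otimes N}$.

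Second, every invariant lifts to an invariant over $\Zp$. Indeed, $\fg$ is a simple Weyl module, so the direct summand $S^{d_i}(\fg^*)$ of $(\fg^*)^{\otimes d_i}$ has a good filtration. Its invariants therefore have the same dimension as in characteristic zero (see \cite[II.4]{Ja}), and the generators lift.
\end{para}

Let $\pi\in k[\fh]$ be the product of the positive roots. Then $\pi^2$ has degree $rh$, so $D+\deg\pi^2=r(p-1)$.

\begin{lemma}\label{weyl}
One has $E_\fh(\pi^2)\ne0$, and for every $F\in k[\fg]^{\bG}$
\[
 E_\fh(\pi^2)\,E_\fg(F)=E_\fh\big(\pi^2\,F|_\fh\big).
\]
\end{lemma}

\begin{proof}
In characteristic zero, with $-K$ in place of $K$, the two functionals are Gaussian integrals over the compact real forms. The identity is then Weyl's integration formula. For homogeneous $F$, both sides change by the same factor when the form is rescaled. Both functionals are defined over $\Zp$, so the identity reduces modulo $p$ by \S\ref{chev}.

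The Macdonald--Mehta formula at parameter $1$ (see \cite{Ma,Op}) reads
\[
 E_\fh(\pi^2)=\prod_{\alpha>0}\frac{(\alpha,\alpha)}2\cdot\prod_{i=1}^r d_i!\,.
\]
For the form dual to $K$, each $(\alpha,\alpha)$ equals $1/h^\vee$, $1/(2h^\vee)$ or $1/(3h^\vee)$. Hence the right-hand side is a unit of $\Zp$.
\end{proof}

\section{Groups of Lie type}

In this section I show that negligibility can be tested on $\fh$, and I apply the test to the $p$-th power map.

\subsection{A criterion for negligibility}

\begin{proposition}\label{crit}
Let $P:\fg\to U$ be a homogeneous covariant such that $\pi^2P|_\fh\in I\otimes U$. Then $P\equiv0$.
\end{proposition}

\begin{proof}
Let $N=\deg P$. Write a given morphism $\psi:U\to\fg^{\otimes N}$ as an invariant tensor $\sum v_1\otimes\dots\otimes v_N\otimes u^*$, and put
\[
 R:=\sum A_{v_1}\cdots A_{v_N}(1)\otimes u^*.
\]
This is a polynomial covariant $\fg\to U^*$, so $\langle R,P\rangle$ is an invariant polynomial. By \eqref{parts},
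\begin{equation}\label{pairing}
 \tr(d^NP\circ\psi)=\sum u^*\big(\partial_{v_1}\cdots\partial_{v_N}P\big)=E_\fg\big(\langle R,P\rangle\big).
\end{equation}
Since $\pi^2\langle R,P\rangle|_\fh\in I$, the last term is zero by Lemmas~\ref{weyl} and~\ref{frob}.
\end{proof}

\begin{corollary}\label{top}
(a) A multihomogeneous covariant on $\fg^n$ which has degree greater than $D$ in one of its $n$ variables is negligible.

(b) There is a non-negligible invariant $F\in k[\fg]^{\bG}$ of degree $D$.
\end{corollary}

\begin{proof}
(a) For $n=1$, the coefficients of $\pi^2P|_\fh$ have degree greater than $r(p-1)$, and Proposition~\ref{crit} applies. In general, take the full derivative in the other variables. This gives a covariant in one variable, with values in some $\operatorname{Hom}(\fg^{\otimes M},U)$, which is negligible exactly when the original one is.

(b) By Lemmas~\ref{frob} and~\ref{weyl}, $\pi^2\notin I$. The socle of $k[\fh]/I$ is its component of degree $r(p-1)$. So there is $F_0$ of degree $D$ such that $\pi^2F_0$ spans that component. The group $W$ acts on it by $\det^{p-1}=1$, so we may average $F_0$ over $W$ and then extend it to an invariant $F$ on $\fg$. By the same two lemmas, $E_\fg(F)\neq0$.

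Write $F(x)=K(c,x^{\otimes D})$ as in \S\ref{chev}, and apply \eqref{pairing} with $P=F$ and $\psi=c$. The integer $D$ is even, and Wick's formula gives $R(0)=(-1)^{D/2}E_\fg(F)$. The invariant $(R-R(0))F$ has only terms of degree greater than $D$, so $E_\fg$ vanishes on it. Hence $d^DF(c)=\pm E_\fg(F)^2\ne0$.
\end{proof}

\subsection{The groups $\Gamma(\fg)$}

\begin{para}
{\bf Coordinates.} Define $\lambda:\bG\to\fg$ by
\[
 K(\lambda(g),y)=\tr\big((\Ad g-1)\ad y\big)\qquad(y\in\fg),
\]
as in \cite{BR}. This map is equivariant, $\lambda(1)=0$, and its differential at $1$ is the identity. It sends $T$ into $\fg^T=\fh$. So $\lambda$ identifies the formal completion of $\bG$ at $1$ with that of $\fg$ at $0$, and likewise for $T$ and $\fh$. In these coordinates the group law is a covariant $\mu:\fg^2\to\fg$, and every group word is a covariant too.
\end{para}

\begin{definition}
The covariants $f:\fg^n\to\fg$ with $f(0)=0$ form a group under $f\cdot f'=\mu(f,f')$. By Lemma~\ref{calc}(c), the relation $\equiv$ is a congruence on this group. Let $\Gamma_n$ be the quotient. The natural map $\Gamma_n\to\Gamma_{n+1}$ has a left inverse, given by setting the last variable equal to zero. I put $\Gamma(\fg):=\bigcup_n\Gamma_n$.
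\end{definition}

I call the coordinate projections $\fg^n\to\fg$ the \emph{generic elements}. An iterated group commutator of generic elements equals the corresponding Lie monomial plus terms of higher degree. So it is nontrivial in $\Gamma(\fg)$ whenever that monomial is not negligible. The next lemma will supply such monomials.

\begin{lemma}\label{connect}
The map $(x,u,y)\mapsto K(x,u)\,y$ is a linear combination of maps of the following form: a multilinear Lie monomial in $x,u,y$ and some further pairs of variables, with $\sum_ae_a\otimes e^a$ substituted into each pair.
\end{lemma}

\begin{proof}
Work first over $\Zp$. Let $\Omega=\sum_a\ad e_a\otimes\ad e^a$, so that the Casimir operator on $\fg\otimes\fg$ is $2+2\Omega$. In characteristic zero this operator is semisimple, and its kernel is the invariant line. By Vogel's decomposition of $\fg\otimes\fg$ (see \cite{LM}), its nonzero eigenvalues are among
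\[
 1,\qquad 2,\qquad \frac{2(h^\vee+1)}{h^\vee},\qquad \frac b{h^\vee},\qquad\frac{b'}{h^\vee},
\]
where $b$ and $b'$ are as follows.
\[
\begin{array}{c|cccccccc}
 &\mathfrak{sl}_n&\mathfrak{so}_n\ (n\ge7)&\mathfrak{sp}_{2n}&G_2&F_4&E_6&E_7&E_8\\ \hline
 b&2n-2&2n-8&2n+1&14/3&13&18&28&48\\
 b'&n&n&n&16/3&12&16&24&40
\end{array}
\]
Only primes up to $h+1$ occur, so all five numbers $\nu$ are units of $\Zp$. The projector onto the invariant line is $\prod_\nu\big(1-(2+2\Omega)/\nu\big)$, and the factor with $\nu=2$ is $-\Omega$. Reducing modulo $p$, we get constants $c_j\in k$ with
\[
 K(x,u)\sum_ae_a\otimes e^a=\sum_{j\ge1}c_j\,\Omega^j(x\otimes u).
\]
Now pair the second tensor factor with $y$. The left side becomes $K(x,u)y$. If $\Omega^{j-1}(x\otimes u)=\sum x'\otimes u'$, then $\Omega^j(x\otimes u)$ becomes
\[
 \sum\sum_a K([e^a,u'],y)\,[e_a,x']=\sum\big[[u',y],x'\big],
\]
which has the required form.
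\end{proof}

\begin{theorem}\label{lietype}
Let $p\ge5$ and $p>h+1$. The group $\Gamma(\fg)$ is locally finite, has exponent $p$, and is not soluble. The normal closure of each of its elements is nilpotent of class at most $D=r(p-h-1)$, and for a generic element the class is exactly $D$.
\end{theorem}

\begin{proof}
By Corollary~\ref{top}(a), every element of $\Gamma_n$ is represented by a polynomial of degree at most $nD$. So $\Gamma_n$ is finite.

Let $P:\fg\to\fg$ be the covariant given by $g\mapsto g^p$. In the coordinates $t_i-1$ on $T$, the $p$-th power map is $t_i-1\mapsto(t_i-1)^p$. Hence every homogeneous component of $P|_\fh$ lies in $I\otimes\fg$, and $P\equiv0$ by Proposition~\ref{crit}. By Lemma~\ref{calc}(b), $f^p=P\circ f\equiv0$ for every $f$.

The bracket $\fg\otimes\fg\to\fg$ has the equivariant section $y\mapsto\sum_a e_a\otimes[e^a,y]$. So every multilinear Lie monomial $\fg^{\otimes N}\to\fg$ has a section, and its trace against that section is $\dim\fg\ne0$. In particular no derived word is trivial on $\Gamma(\fg)$, and the group is not soluble.

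Consider a left-normed commutator of $D+1$ conjugates of a generic element $x$ by further generic elements. All of its terms have degree at least $D+1$ in $x$, so it is negligible by Corollary~\ref{top}(a). By Lemma~\ref{calc}(b), this commutator is a law of $\Gamma(\fg)$. This gives the upper bound on the class.

Finally, suppose that every Lie monomial of degree $D$ in $x$, and of degree one in each other variable, is negligible. Applying Lemma~\ref{connect} $D$ times shows that
\[
 K(x,u_1)\cdots K(x,u_D)\,y\equiv0.
\]
Substitute the invariant tensor $c$ from the proof of Corollary~\ref{top}(b) for $u_1\otimes\dots\otimes u_D$, and take the trace in $y$. This gives $(\dim\fg)\,F\equiv0$, a contradiction. So some group commutator of generic elements with $D$ entries equal to $x$ is nontrivial. It lies in the $D$-th term of the lower central series of the normal closure of $x$.
\end{proof}

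\begin{corollary}
Groups $\Gamma(\fg)$ with different values of $r(p-h-1)$ generate different varieties. In particular, the types $A_r$ with $1\le r\le(p-3)/2$ give pairwise distinct varieties. \qed
\end{corollary}

\section{Groups of exponent five}

From now on $p=5$ and $\bG=\mathrm{PGL}_2$, acting by conjugation on $2\times2$ matrices. Thus $\fg=\mathfrak{sl}_2$ and $D=2$. In $\Gamma(\mathfrak{sl}_2)$, each generator can occur only twice in a nontrivial commutator. An odd derivation will give it two more occurrences: one to create a Grassmann variable, and one to remove it.

\subsection{Extension by an odd derivation}

\begin{para}
{\bf The algebra $\cA$.} Fix $n\ge1$. Let $\cK$ be the algebra of matrix-valued covariants in the variables $x_1,\dots,x_n,y_1,\dots,y_n\in\fg$, modulo the negligible ones. By Lemma~\ref{calc}(a) and Corollary~\ref{top}(a), this is a finite-dimensional graded associative algebra.

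Let $C$ be the even part of the Grassmann algebra on $\xi,\eta_1,\dots,\eta_n,\zeta_1,\dots,\zeta_n$, and put $\cA:=C\otimes\cK$. The square of a traceless matrix is scalar, so it is central in $\cA$.
\end{para}

\begin{lemma}\label{rules}
Let $x\in\cA$ be represented by a traceless covariant with $x(0)=0$. Then every product in $\cA$ with three factors equal to $x$ is zero. Moreover, for all $M\in\cA$,
\begin{equation}\label{rule}
 xMx=x^2\,(3M-\tr M).
\end{equation}
In particular, if $u$ and $v$ are traceless, then
\[
 xux=3x^2u,\qquad x\,uv\,x=x^2(2uv-vu).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{calc}(a),(b), it is enough to treat the generic element $x$ of $\fg$. The covariant $x\otimes x\otimes x$ is negligible by Corollary~\ref{top}(a), which proves the first claim.

Let $Q(x)$ be the operator $M\mapsto xMx-x^2(3M-\tr M)$. The morphism $d^2Q$ factors through $S^2\fg=k\oplus\mathrm{St}$, where $\mathrm{St}$ is the Steinberg module. This module is absolutely simple of dimension $5$, so its identity morphism is negligible. It remains to show that $d^2Q$ vanishes on the invariant line.

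That line is spanned by $\sum_i s_i\otimes s_i$, where $s_1,s_2,s_3$ are the Pauli matrices, which are defined over $\mathbb F_5$. They satisfy $s_i^2=1$ and $\sum_is_iMs_i=2\tr M-M$. Therefore
\[
 \sum_iQ(s_i)(M)=2\tr M-M-3(3M-\tr M)=5\tr M-10M=0.
\]
This proves \eqref{rule}. The last formula follows from $\tr(uv)=uv+vu$.
\end{proof}

\begin{para}
{\bf The group $\Delta$.} Let $\Delta_0\subset\cA^\times$ be the image of the group of all covariants $g$ with coefficients in $C$ such that $\det g=1$ and $g(0)=1$. Elements of $\cA$ act on $\cA$ by left multiplication.

Let $\partial$ be the odd derivation $\partial/\partial\xi$. For $\eta$ in the linear span of $\eta_1,\dots,\eta_n$, the operator $\theta=\eta\partial$ is a derivation of $C$, and hence of $\cA$. Since $\eta^2=0$, we have $\theta a\theta=0$ for all $a\in\cA$. For the same reason $1+\theta$ is an automorphism of $C$, so it normalizes $\Delta_0$. Since $\partial^2=0$,
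\[
 (1+\eta\partial)(1+\eta'\partial)=1+(\eta+\eta')\partial
\]
(compare the relations in \cite[\S4.2]{Ga}). Thus the operators $g(1+\eta\partial)$ with $g\in\Delta_0$ form a finite group $\Delta$ of linear transformations of $\cA$.
\end{para}

\begin{proposition}\label{exp}
Every $\sigma\in\Delta$ satisfies $(\sigma-1)^4=0$. Consequently, the semidirect product $\cA\rtimes\Delta$ has exponent $5$.
\end{proposition}

\begin{proof}
Write $\sigma=g(1+\theta)$ and $Y=g-1$, so that $\sigma-1=Y+g\theta$. Let $x$ be the traceless part of $g$. Since $\det g=1$, the scalar part of $g$ is $\sqrt{1+x^2}$. By Lemma~\ref{rules}, $Y=x+\frac12x^2$ in $\cA$, and $Y^3=0$.

Write $a'=\theta(a)$ for $a\in\cA$, so that $\theta a=a\theta+a'$ as operators. Terms containing $\theta$ twice vanish, and $g$ commutes with $Y$. Hence
\[
 (\sigma-1)^4=\sum_{i=0}^3Y^ig\,\theta\,Y^{3-i}
 =g\sum_{i=0}^3Y^i(Y^{3-i})'=g\,\big(Y'Y^2+2YY'Y+3Y^2Y'\big).
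\]
Now $Y'=x'+\frac12(xx'+x'x)$, and products with three factors $x$ vanish. So we may replace $Y$ by $x$ and $Y'$ by $x'$. Since $x'$ is traceless, Lemma~\ref{rules} gives
\[
 x'x^2+2xx'x+3x^2x'=(1+6+3)\,x^2x'=0.
\]

In characteristic $5$ we have $1+\sigma+\dots+\sigma^4=(\sigma-1)^4$ and $\sigma^5-1=(\sigma-1)^5$. Both operators vanish, so $(a,\sigma)^5=1$ for every $a\in\cA$.
\end{proof}

\subsection{Long commutators}

\begin{para}\label{gens}
{\bf The generators.} Grade $\cA$ by giving degree $1$ to the $x_i$, $y_i$ and $\eta_i$, and degree $0$ to $\xi$ and the $\zeta_i$. For $1\le i\le n$ put
\[
 z_i=x_i+\xi\zeta_i\,y_{\lceil i/2\rceil},\qquad
 \sigma_i=\Big(\sqrt{1+z_i^2}+z_i\Big)(1+\eta_i\partial)\in\Delta,\qquad
 X_i=z_i+\eta_i\partial.
\]
The operator $X_i$ has degree $1$, and $\sigma_i-1-X_i$ is a sum of operators of higher degree. Each $X_i$ commutes with right multiplication by any element which does not involve $\xi$.
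\end{para}

\begin{lemma}\label{block}
Let $i$ be odd, and write $X=X_i$, $a=x_i$, $y=y_{(i+1)/2}$, $\eta=\eta_i$, $\zeta=\zeta_i$. Then
\begin{equation}\label{cube}
 X^3(1)=\eta\zeta\,(2ay+ya),\qquad (2ya+ay)(2ay+ya)=2a^2y^2.
\end{equation}
If $i<n$, write also $Z=X_{i+1}$, $b=x_{i+1}$, $\tilde\eta=\eta_{i+1}$, $\tilde\zeta=\zeta_{i+1}$. Then
\begin{equation}\label{eight}
 Z^3XZX^3(1)=2\,\eta\zeta\,\tilde\eta\tilde\zeta\;a^2b^2y^2.
\end{equation}
\end{lemma}

\begin{proof}
Applying $X=a+\xi\zeta y+\eta\partial$ three times gives
\begin{align*}
 X(1)&=a+\xi\zeta y,\\
 X^2(1)&=a^2+\xi\zeta(ay+ya)+\eta\zeta y,\\
 X^3(1)&=a^3+\xi\zeta(a^2y+aya+ya^2)+\eta\zeta(2ay+ya).
\end{align*}
By Lemma~\ref{rules}, $a^3=0$ and $a^2y+aya+ya^2=5a^2y=0$. The same lemma gives
\[
 (2ya+ay)(2ay+ya)=4ya^2y+2yaya+2ayay+ay^2a=(4+6+6+1)\,a^2y^2.
\]
This proves \eqref{cube}.

Let $w$ be an element not involving $\xi$. The computation above, applied to $Z$, gives
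\[
 Z^3(w)=\tilde\eta\tilde\zeta\,(2by+yb)\,w.
\]
On multiples of $\tilde\zeta$, the operator $Z$ acts as $b+\tilde\eta\partial$. Since $b^3=0$, it follows that
\[
 Z^3(\xi\tilde\zeta w)=3\,\tilde\eta\tilde\zeta\,b^2w.
\]
Put $u=X^3(1)$. On multiples of $\eta\zeta$ the operator $X$ acts as $a$, so $XZ(u)=ab\,u+\xi\tilde\zeta\,ay\,u$. Therefore
\[
 Z^3XZ(u)=\tilde\eta\tilde\zeta\,\big(2\,byab+ybab+3b^2ay\big)\,u.
\]
By Lemma~\ref{rules}, $byab=b^2(2ya-ay)$ and $ybab=3b^2ya$. So the expression in parentheses equals $b^2(7ya+ay)=b^2(2ya+ay)$. Now \eqref{eight} follows from \eqref{cube}.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
For every $m\ge2$ there is a finite $m$-generator group of exponent $5$ whose nilpotency class is at least $4m-4$, and at least $4m-3$ if $m$ is odd. Together with the upper bound of \cite{HNV}, this gives
\[
 4m-4\;\le\;c(m,5)\;\le\;6m.
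\]
\end{theorem}

\begin{proof}
Take $n=m-1$. Let $H$ be the subgroup of $\cA\rtimes\Delta$ generated by $\sigma_1,\dots,\sigma_n$ and the element $1$ of the additive group $\cA$. It is finite, and it has exponent $5$ by Proposition~\ref{exp}. The element
\[
 (\sigma_{i_N}-1)\cdots(\sigma_{i_1}-1)(1)\in\cA
\]
lies in the $(N+1)$-th term of the lower central series of $H$. By \S\ref{gens}, its component of degree $N$ is $X_{i_N}\cdots X_{i_1}(1)$. If this component is nonzero, then $H$ has class at least $N+1$.

Apply to $1$, in succession, the operators $X_{2j}^3X_{2j-1}X_{2j}X_{2j-1}^3$ for $1\le j\le n/2$. The right side of \eqref{eight} is central and does not involve $\xi$. So the result is
\[
 w=\prod_{1\le j\le n/2}2\,\eta_{2j-1}\zeta_{2j-1}\,\eta_{2j}\zeta_{2j}\;x_{2j-1}^2\,x_{2j}^2\,y_j^2.
\]

A product of squares of distinct variables is nonzero in $\cK$. Indeed, the second derivative of the scalar $x^2$ takes the value $6\ne0$ on the invariant tensor $\sum_is_i\otimes s_i$. Evaluating on a tensor product of these, and then taking the matrix trace, gives twice a power of $6$. Hence $w\ne0$.

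If $n$ is even, we have used $N=4n$ operators, and the class is at least $4n+1=4m-3$.

If $n$ is odd, apply $X_n^3$ as well, and put $y=y_{(n+1)/2}$. By \eqref{cube},
\[
 (2yx_n+x_ny)\cdot X_n^3(w)=2\,\eta_n\zeta_n\,x_n^2\,y^2\,w.
\]
This is nonzero for the same reason, so $X_n^3(w)\ne0$. We have used $N=4n-1$ operators, and the class is at least $4n=4m-4$.
\end{proof}

\subsection{The limit of the construction}\label{limit}

Other choices of generators in $\cA\rtimes\Delta$ do not give a larger slope. Take any $m$ elements $\tau_i=g_i(1+\theta_i)$ of $\Delta$, and let $a_i$ be the $\xi$-free part of the traceless part of $g_i$. Each term of $\tau_i-1$ contains $a_i$, $\xi$ or $\theta_i$. In a nonzero product, each $a_i$ occurs at most twice and each $\theta_i$ at most once. Two occurrences of $\xi$ must be separated by some $\theta_i$. So every product of more than $2m+m+(m+1)=4m+1$ factors $\tau_i-1$ vanishes.

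The group $\cA\rtimes\Delta$ acts faithfully on $\cA\oplus k$, through its affine action on $\cA$. It follows that its $m$-generator subgroups have class at most $4m+2$. Whether $c(m,5)=4m+O(1)$ remains open.

\end{document}
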